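\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ty}{\operatorname{ty}}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\perf}{\mathrm{perf}}

\title{Positivity of automorphic classes of higher codimension\\ on unitary Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Let $Y$ be the flag space over the special fiber of a compact unitary Shimura variety, at a prime that is inert in the totally real field and split in the CM extension. D.~Yang determined which linear forms in the Chern roots of the automorphic bundles are nef on $Y$. We extend this criterion to forms of degree $d$. For all signatures and all $d$, every Schubert class of the affine flag variety gives a nef class on $Y$. For $d=2$ we determine the nef cone by explicit inequalities, apart from small signatures. For arbitrary $d$, if both entries of the signature at one place are at least $2d$, a class is nef if and only if it is nef on certain varieties of lattices in the basic locus. We show that this fails for general signatures, and that in general no finite list of subvarieties detects nefness.

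\tableofcontents

\section{Introduction}

\subsection{Overview}

The Chern classes of automorphic vector bundles generate the tautological ring of a Shimura variety. In characteristic $p$, their signs on subvarieties are hard to predict. Isogenies move in algebraic families, and the Hodge bundle need not be nef on such a family \cite{MB}.

Let $F$ be a totally real field of degree $N$ in which $p$ is inert, and let $E/F$ be a CM extension in which $p$ splits. Put $q=p^N$ and $k=\overline{\mathbb F}_p$. Let $X/k$ be the special fiber of a compact unitary Shimura variety for $E/F$, with hyperspecial level at $p$, as in \cite[\S2]{Yang}. Its signature is $(m_i,n_i)_{i\in\ZZ/N}$, where $m_i+n_i=n\ge2$. The embeddings $\tilde\tau_i$ above one prime of $E$ over $p$ are ordered by $\sigma^{-1}\tilde\tau_i=\tilde\tau_{i+1}$, where $\sigma$ is Frobenius. The $\tilde\tau_i$-part $\mathcal H_i$ of the de Rham homology has rank $n$, and its Hodge subbundle $\omega_i$ has rank $m_i$. The flag space $Y\to X$ parametrizes full flags $\mathcal F^i_\bullet$ of all the $\mathcal H_i$ with $\mathcal F^i_{m_i}=\omega_i$. Put
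\[
x^i_j=c_1(\mathcal F^i_j/\mathcal F^i_{j-1}).
\]
Let $R^d(Y)$ be the space of real forms of degree $d$ in the $x^i_j$, modulo numerical equivalence. A class in $R^d(Y)$ is \emph{nef} if it has nonnegative degree on every $d$-dimensional subvariety. We call it \emph{positive} if it lies in the interior of the nef cone. For $d=1$, positive means ample.

\medskip\noindent\textbf{Question:} Which classes in $R^d(Y)$ are nef?

\medskip
The earlier work closest to this question is the following.
\begin{enumerate}
\item For $d=1$ and $n=2$, Tian and Xiao \cite{TX} found necessary conditions for ampleness, and Yang \cite{YangU2} proved that they suffice.
\item For $d=1$ and all $n$, the question is answered by the main theorem of Yang \cite{Yang}. That proof uses strata Hasse invariants and an induction over signatures.
\item In higher degree, Fulton and Lazarsfeld \cite{FL} proved that the Schur classes of an ample bundle are numerically positive. This does not apply to Hodge bundles that are not nef. See \cite{Cheng} for recent results on their positivity over curves.
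\item Ekedahl and van der Geer \cite{EG} showed that the Chern classes of the Hodge bundle on a Siegel variety in characteristic $p$ are effective. Wedhorn and Ziegler \cite{WZ} computed the tautological rings in the Hodge type case. Cooper and Goldring \cite{CG} studied which tautological classes are nonnegative combinations of strata, and showed that effective classes need not be.
\end{enumerate}

\subsection{Statement of the main results}

Put $\delta_i=\min(m_i,n_i)$ and $\delta=\delta_1+\dots+\delta_N$. We record the signature in a directed graph $\Gamma$. For each $i\in\ZZ$, take a cycle $\Gamma_i$ with vertices $(i,j)$, $j\in\ZZ/n$, and arrows $(i,j-1)\to(i,j)$. Glue these cycles by
\[
(i,m_i)=(i-1,0).
\]
The graph has an automorphism $\varphi(i,j)=(i+N,j)$. Distances in $\Gamma$ ignore the directions of the arrows. Consecutive cycles meet in a single vertex, so
\begin{equation}\label{eq:dist}
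\dist(u,\varphi^ru)\ge\delta,\qquad \dist(\Gamma_i,\varphi^r\Gamma_i)\ge\delta-\delta_i\qquad(r\ne0).
\end{equation}

We regard a form in the $x^i_j$ as a function on $\mathbb R^{nN}$. To the arrow $(i,j-1)\to(i,j)$ attach $p^{-i}$ times the unit vector of the coordinate $x^i_j$. When $\delta>0$, define $c_u\in\mathbb R^{nN}$ for each vertex $u$ as the sum of the vectors of the arrows leaving $u$, minus the sum of the vectors of the arrows entering $u$.

\begin{thm}[The nefness criterion]\label{thm:main}
Let $\alpha$ be a real form of degree $d\ge1$ in the $x^i_j$.
\begin{enumerate}
\item \textup{(Yang \cite{Yang})} Suppose $d=1$ and $\delta\ge2$. Then $\alpha$ is nef if and only if $\alpha(c_u)\ge0$ for all $u$.
\item Suppose $d=2$, $\delta\ge4$ and $n\ge3$. Let $\langle\,,\rangle$ be the symmetric bilinear form with $\langle c,c\rangle=\alpha(c)$. Then $\alpha$ is nef if and only if
\[
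\begin{aligned}
&\langle c_u,c_v\rangle\ge0&&\text{whenever $\dist(u,\varphi^rv)\ge2$ for all $r\in\ZZ$},\\
&\langle c_u,c_u\rangle+2\sum_{u\to v}\langle c_u,c_v\rangle\ge0&&\text{for all $u$},\\
&\langle c_u,c_u\rangle+2\sum_{v\to u}\langle c_u,c_v\rangle\ge0&&\text{for all $u$}.
\end{aligned}
\]
\item Let $d$ be arbitrary, and suppose $\delta_i\ge2d$ for at least one $i$. Then $\alpha$ is nef if and only if it has nonnegative degree on every $d$-dimensional subvariety of the basic locus of $Y$. It suffices to use the Iwahori-stable subvarieties of the varieties of lattices $Z_J$ defined in Section \ref{sec:nec}.
\end{enumerate}
In \textup{(1)} and \textup{(2)} the nef cone is simplicial, and $\alpha$ is positive if and only if all the inequalities are strict.
\end{thm}

Part (1) restates case (4) of Yang's theorem, and we obtain a new proof of it. His other cases are those with $\delta\le1$. Since $c_{\varphi u}=q^{-1}c_u$, parts (1) and (2) each impose finitely many conditions.

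The next theorem supplies nef classes with no restriction on the signature or the degree. Let $\mathcal A$ be the quotient of $\mathbb R[P_1,\dots,P_{n-1},x_1,\dots,x_n]$ by the ideal of symmetric polynomials in the $x_j$ without constant term. Here $\deg P_e=e$, and $j$ is read modulo $n$. The affine symmetric group $\widetilde S_n$ acts on $\mathcal A$. The reflection $s_j$ exchanges $x_j$ and $x_{j+1}$. It fixes $P_e$ if $j\ne0$, while $s_0P_e=P_e+x_n^e-x_1^e$. Put
\[
\partial_jf=\frac{f-s_jf}{x_{j+1}-x_j}.
\]
By a theorem of Lee \cite[Theorem 1.2]{Lee}, $\mathcal A$ has a basis of \emph{affine Schubert polynomials} $\Sch_w$, $w\in\widetilde S_n$, of degree $\ell(w)$. They are characterized by $\Sch_1=1$ and the following rule: $\partial_j\Sch_w$ equals $\Sch_{ws_j}$ if $\ell(ws_j)<\ell(w)$, and is zero otherwise. (Lee's variables are our $-x_j$ and $(-1)^{e-1}P_e$.)

Write $p_e(\omega_i)$ for the $e$-th power sum of the Chern roots of $\omega_i$. Define homomorphisms
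\begin{equation}\label{eq:theta}
\Theta_i:\mathcal A\to R^*(Y),\qquad x_j\mapsto x^i_j,\qquad P_e\mapsto\sum_{l\ge0}p^{-le}\,p_e(\omega_{i-l}).
\end{equation}

\begin{thm}[Affine Schubert positivity]\label{thm:schubert}
\leavevmode
\begin{enumerate}
\item For every signature and all $w_1,\dots,w_N\in\widetilde S_n$, the class $\prod_i\Theta_i(\Sch_{w_i})$ is nef.
\item Let $f\in\mathcal A$ have degree $d\ge1$, and suppose $\delta-\delta_i\ge2d$. Then $\Theta_i(f)$ is nef if and only if $f$ is a nonnegative combination of the $\Sch_w$.
\end{enumerate}
\end{thm}

The classes in (1) span $R^*(Y)$, so they generate a cone of full dimension in every degree.

One would like Theorem \ref{thm:main}(3) to hold for every signature, or at least whenever $\delta\ge2d$, as in parts (1) and (2). One would also like to test on finitely many subvarieties, as Yang does for $d=1$. All three statements are false.

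\begin{thm}[Limits of the criterion]\label{thm:limits}
Let $p$ be any prime.
\begin{enumerate}
\item Suppose that exactly one $\delta_i$ is nonzero and that $\delta\le d\le\dim Y$. Then some class in $R^d(Y)$ is numerically zero on the basic locus and is not nef.
\item For $n=d=3$ and every odd $\delta\ge9$, there are a signature with this value of $\delta$ and a class in $R^3(Y)$ that is nef on the basic locus but not on $Y$.
\item There are $Y$ and $d$ satisfying the hypothesis of Theorem \ref{thm:main}\textup{(3)} such that no finite set of subvarieties of $Y$ detects nefness in $R^d(Y)$.
\end{enumerate}
\end{thm}

By (1), the bound $2d$ in Theorem \ref{thm:main}(3) is optimal up to a factor of two. We do not determine the nef cone for the signatures and degrees outside Theorem \ref{thm:main}. There we have only the sufficient condition of Theorem \ref{thm:schubert}(1).

\subsection{Applications}

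By duality, Theorem \ref{thm:main} describes the tautological intersection numbers of subvarieties. In case (2), every surface in $Y$ has the same numbers as a nonnegative combination of finitely many explicit rational surfaces in the basic locus. In case (3), the numbers of any $d$-dimensional subvariety are limits of those of effective cycles in a single isogeny class. This includes generically $\mu$-ordinary subvarieties. In both cases the nef cone depends only on $p$ and the signature, and not on the fields or the level.

\subsection{Ingredients of the proof}

A subvariety $S\subseteq Y$ carries an isocrystal with a family of lattices indexed by $\Gamma$. If the isocrystal were constant, these lattices would map $S$ to a product of Witt vector affine Grassmannians. The Iwahori group would then move $S$ to a sum of invariant cycles.

In general the isocrystal is trivial only at the generic point, and passing to a trivialization changes intersection numbers. We first apply the $r$-th power of Frobenius to the lattices. This multiplies the intersection numbers by $q^{rd}$, while the error from a fixed trivialization is only $O(rq^{r(d-1)})$. Proposition \ref{prop:approx} makes this precise. The resulting cycles have lost their Frobenius periodicity, and the hypothesis $\delta_i\ge2d$ leaves enough room to restore it.

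Sections 2 and 3 set up the lattices and their classes. Section 4 proves the necessity parts of Theorems \ref{thm:main} and \ref{thm:schubert}, and Section 5 the sufficiency parts. Section 6 proves Theorem \ref{thm:limits}.

\section{Unitary Shimura varieties and lattices}

\subsection{Notations}

A variety is an integral projective $k$-scheme. Let $S$ be a variety, let $\mathcal E$ be a locally free $W(\mathcal O)$-module of rank $n$ on $S^\perf$, and put $\mathcal V=\mathcal E[1/p]$. A \emph{lattice} is a finite locally free submodule $L\subseteq\mathcal V$ with $L[1/p]=\mathcal V$. We use the following facts.

\begin{itemize}
\item An inclusion of lattices holds everywhere if it holds at the generic point. Indeed, $W(R)[1/p]\cap W(K)=W(R)$ for a perfect domain $R$ with fraction field $K$.
\item If $pL\subseteq L'\subseteq L$, then $L/L'$ is a vector bundle on $S^\perf$ \cite[\S1]{Zhu}. Some Frobenius pullback of it descends to $S$, so it has rational Chern classes on $S$.
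\item A lattice at the generic point of $S^\perf$ extends over a birational modification of $S$. Indeed, it is reached from some $p^{-a}\mathcal E$ by steps of colength one, and each step is a rational section of a projective bundle.
\end{itemize}

A \emph{$\varphi$-structure} is an isomorphism $\varphi:\sigma^{N*}\mathcal V\to\mathcal V$, where $\sigma$ is the absolute Frobenius. We write $\varphi L$ for the image of $\sigma^{N*}L$.

A \emph{configuration} assigns to each vertex $u$ of $\Gamma$ a lattice $L_u$, up to powers of $p$. For each arrow $u\to v$, we require representatives with $L_u\subset L_v$ of colength one. On each cycle $\Gamma_i$ this gives a chain $L_0\subset L_1\subset\dots\subset L_n=p^{-1}L_0$. A configuration is \emph{periodic} if $L_{\varphi u}=\varphi L_u$ for all $u$.

\subsection{The universal configuration}

Let $\mathbb D_i$ be the $\tilde\tau_i$-part of the covariant Dieudonn\'e module on $Y^\perf$, so that $\mathbb D_i/p=\mathcal H_i$. Verschiebung identifies $\mathbb D_{i-1}$ with the preimage of $\sigma^*\omega_i$ in $\sigma^*\mathbb D_i$. Hence the modules $M_i=\sigma^{i*}\mathbb D_i$, $i\in\ZZ$, are lattices in a single $\mathcal V$. This $\mathcal V$ has a $\varphi$-structure, and
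\begin{equation}\label{eq:M}
pM_i\subseteq M_{i-1}\subseteq M_i,\qquad M_{i-1}/pM_i=\sigma^{i*}\omega_i,\qquad \varphi M_i=M_{i+N}.
\end{equation}
Let $L_{(i,j)}\subseteq M_i$ be the preimage of $\sigma^{i*}\mathcal F^i_j$. These lattices form a periodic configuration.

\subsection{The basic locus}

The basic locus of $X$ is nonempty \cite{VW}, and we call its preimage the basic locus of $Y$. Its points are those at which $\varphi$ is isoclinic. Fix such a point, with isocrystal $\mathcal V_0$. By the Dieudonn\'e--Manin classification, there are vectors $\mathbf v_a\in\mathcal V_0$, $a\in\ZZ$, such that $\mathbf v_1,\dots,\mathbf v_n$ is a basis and
\[
\mathbf v_{a-n}=p\mathbf v_a,\qquad \varphi\mathbf v_a=\mathbf v_{a+n_1+\dots+n_N}.
\]
Let $\Lambda_a$ be the lattice spanned by the $\mathbf v_b$ with $b\le a$. Let $I$ be the Iwahori group stabilizing all $\Lambda_a$. Let $\ty:\Gamma\to\ZZ/n$ be the function that vanishes at $(0,0)$ and increases by one along arrows. The \emph{standard configuration} $L_u=\Lambda_{\ty(u)}$ is periodic.

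\begin{lem}\label{lem:RZ}
A periodic configuration in $\mathcal V_0$, over a perfect $k$-scheme $Z$, is the pullback of the universal configuration under a morphism from $Z$ to the basic locus of $Y$.
\end{lem}

\begin{proof}
This is the uniformization map of \cite{RZ}. Choose representatives $M_i$ of the $L_{(i,0)}$ with $M_{i-1}\subseteq M_i$ of colength $n_i$. Comparing colengths gives $\varphi M_i=M_{i+N}$. The inclusions in \eqref{eq:M} say that the $\sigma^{-i*}M_i$ form a Dieudonn\'e module of the given signature.

On the conjugate components take the dual lattices. Over perfect rings, Dieudonn\'e modules classify $p$-divisible groups (Gabber; see \cite{Lau}). We therefore obtain a polarized abelian scheme with a $p$-power quasi-isogeny to the constant one, and the level structure carries over. The remaining lattices give the flags.
\end{proof}

\section{Calculus of lattices}

\subsection{Power sums}

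Let $L'\subseteq L$ be lattices on a variety $S$. Choose a composition series of $L/L'$ at the generic point, and extend it over a modification. If $y_1,\dots,y_\ell$ are the first Chern classes of the quotients, put
\[
p_e(L/L')=y_1^e+\dots+y_\ell^e\qquad(e\ge1).
\]
This does not depend on the series. Indeed, any two series are connected by changing one term at a time. A quotient of length two with two different series is killed by $p$, so it is a vector bundle of rank two, and both series compute its power sums. We extend $p_e(L/L')$ to all pairs of lattices by additivity.

These classes commute with pullback, so a polynomial of degree $d$ in them has a degree on each $d$-cycle. This degree respects rational equivalence: on a modification of any $(d+1)$-dimensional variety, the class is a polynomial in divisors.

For the perfection of a projective scheme, we take cycles on a fixed model. Changing the model multiplies the class of a subvariety by a power of $p$, which does not affect signs.

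If $\mathcal V$ has a $\varphi$-structure, then $p_e(\varphi L/\varphi L')=q^ep_e(L/L')$. Put
\[
P_e(L)=\frac{p_e(L/\varphi L)}{q^e-1},\qquad \nu(L)=P_1(L).
\]
Additivity gives
\begin{equation}\label{eq:P}
P_e(L')-P_e(L)=p_e(L/L'),\qquad P_e(\varphi L)=q^eP_e(L),\qquad P_e(pL)=P_e(L).
\end{equation}
In particular $L/pL$ has trivial rational Chern classes, as is known for $\mathcal H_i$ from \cite{WZ}. So \eqref{eq:theta} is well defined.

If $\mathcal V$ is constant, we put $P_e(L)=p_e(\Lambda/L)$ for any constant lattice $\Lambda$. The two definitions agree when $\mathcal V$ and $\varphi$ are both constant.

We evaluate $f\in\mathcal A$ on a chain $L_\bullet$ by $x_j=c_1(L_j/L_{j-1})$ and $P_e=P_e(L_0)$. On $Y$, write $\nu_u=\nu(L_u)$. Equations \eqref{eq:M} and \eqref{eq:P} give
\begin{equation}\label{eq:dictionary}
\nu_{(i,j-1)}-\nu_{(i,j)}=p^ix^i_j,\qquad P_e(M_i)=\sum_{l\le i}p^{le}p_e(\omega_l).
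\end{equation}
So if $f$ has degree $d$, its value on the chain of $\Gamma_i$ is $p^{id}\Theta_i(f)$.

\subsection{Schubert varieties}

Let $\Gr_n$ be the space of lattices in $\mathcal V_0$, and $\Fl$ the space of chains. By Bhatt and Scholze \cite{BS}, $\Gr_n$ is an increasing union of perfections of projective schemes, and $\nu$ is ample on each of them.

The shift $\mathbf v_a\mapsto\mathbf v_{a+1}$ permutes the connected components of $\Gr_n$ and of $\Fl$ transitively, and it preserves the classes $P_e$. In each component of $\Fl$, the closures of the $I$-orbits are the Schubert varieties $X_w$, $w\in\widetilde S_n$, of dimension $\ell(w)$ \cite[\S1]{Zhu}. Their images are the Schubert varieties of $\Gr_n$.

The next lemma is due to Hirschowitz; see \cite{FMSS}. We recall the proof to cover perfect schemes.

\begin{lem}\label{lem:borel}
Let $Z$ be a closed subscheme of a product of bounded parts of affine Grassmannians. Suppose $Z$ is stable under a product $G$ of Iwahori groups, each acting on some of the factors. Then every effective cycle on $Z$ is rationally equivalent to an effective $\mathbb Q$-cycle with $G$-stable components.
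\end{lem}

\begin{proof}
The group acts through the perfection of a connected solvable affine group. Take a series of connected normal subgroups with quotients $\mathbb G_a$ or $\mathbb G_m$. Suppose a subvariety $V$ is stable under one term $G'$, and let $G''$ be the next term. The translates of $V$ form a family over $G''/G'\subset\PP^1$. Take its closure in a model of $\PP^1\times Z$. The fiber at the identity is a positive multiple of $V$, and the components of the fiber at $\infty$ are $G''$-stable. Repeat along the series.
\end{proof}

For a reduced word $w=s_{j_1}\cdots s_{j_d}$, the Bott--Samelson variety $\widetilde X_w\to X_w$ parametrizes sequences of chains $C_0,\dots,C_d$. Here $C_0$ is standard, and $C_a$ differs from $C_{a-1}$ at most in position $j_a$. This is a tower of $\PP^1$-bundles, and pushforward along the $a$-th bundle is $\partial_{j_a}$. Normalizing the class of $X_w$ by this tower, we get
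\begin{equation}\label{eq:dual}
\int_{X_w}\Sch_v=\partial_{j_1}\cdots\partial_{j_d}\Sch_v=\begin{cases}1&v=w,\\0&v\ne w,\end{cases}\qquad\text{for }\ell(v)=\ell(w).
\end{equation}

Let $\supp w\subseteq\ZZ/n$ be the set of letters in a reduced word for $w$. It has at most $\ell(w)$ elements. It is also the set of positions at which the chains in $X_w$ are not always standard. Call two subsets of $\ZZ/n$ \emph{separated} if their distance is at least two.

\begin{lem}\label{lem:product}
Suppose that $\supp a$ and $\supp b$ are separated. Then $\Sch_{ab}=\Sch_a\Sch_b$ and $X_{ab}=X_a\times X_b$. On this product, $\Sch_v$ is numerically equivalent to $\Sch_{v_1}\boxtimes\Sch_{v_2}$ if $v=v_1v_2$ with $\supp v_1\subseteq\supp a$ and $\supp v_2\subseteq\supp b$. Otherwise it is numerically zero.
\end{lem}

\begin{proof}
Each $\partial_j$ kills $\Sch_a$ or $\Sch_b$. The first identity therefore follows by induction from the Leibniz rule. The second holds because the moving lattices of the two factors are not adjacent. By Lemma \ref{lem:borel}, the last assertions can be checked on products of Schubert varieties, where they follow from \eqref{eq:dual}.
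\end{proof}

\section{Proof of the nefness criterion: The necessity part}\label{sec:nec}

\subsection{Test varieties}

Call a finite set $J$ of vertices \emph{sparse} if $\dist(J,\varphi^rJ)\ge2$ for all $r\ne0$. Let $Z_J$ be the space of configurations in $\mathcal V_0$ that are standard outside $J$. It is the perfection of a projective scheme, and $I$ acts on it.

Given a point of $Z_J$, put $\varphi^rL_u$ at the vertex $\varphi^ru$ for all $u\in J$ and $r\in\ZZ$. Keep the standard lattices elsewhere. No arrow joins two different translates of $J$, so the result is a periodic configuration. Lemma \ref{lem:RZ} gives a morphism
\[
\iota_J:Z_J\longrightarrow Y
\]
into the basic locus. The class $\iota_J^*P_e(L_u)$ equals $P_e(L_u)$ for $u\in J$. It is zero if $u$ lies in no translate of $J$.

A nef class on $Y$ is nef on the basic locus, and a class that is nef on the basic locus is nef on every $Z_J$. This is the necessity part of Theorem \ref{thm:main}(3).

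\subsection{Degrees one and two}\label{sec:deg2}

By \eqref{eq:dictionary}, the vector of classes $(x^i_j)$ equals $\sum_u\nu_uc_u$, where $u$ runs over $\Gamma/\varphi$. Each term is independent of the representative $u$.

For $d=1$ this gives $\alpha=\sum_u\alpha(c_u)\nu_u$. If $\delta\ge2$, then $\{u\}$ is sparse by \eqref{eq:dist}, and $Z_{\{u\}}=\PP^1$. The degree of $\alpha$ on this line is $\alpha(c_u)$. This proves necessity in Theorem \ref{thm:main}(1).

Now let $d=2$, $\delta\ge4$ and $n\ge3$. Then $\Gamma/\varphi$ has no loops or multiple edges. Put
\[
\mathsf e_u=\tfrac12\big(\nu_u^2-P_2(L_u)\big),\qquad \mathsf h_u=\tfrac12\big(\nu_u^2+P_2(L_u)\big).
\]
Then $\nu_u^2=\mathsf e_u+\mathsf h_u$. For an arrow $u\to v$ we have $P_2(L_u)-P_2(L_v)=(\nu_u-\nu_v)^2$, that is, $\nu_u\nu_v=\mathsf e_u+\mathsf h_v$. Therefore
\begin{equation}\label{eq:expand}
\begin{aligned}
\alpha={}&2\sum_{\{u,v\}}\langle c_u,c_v\rangle\,\nu_u\nu_v
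+\sum_u\Big(\langle c_u,c_u\rangle+2\sum_{u\to v}\langle c_u,c_v\rangle\Big)\mathsf e_u\\
&+\sum_u\Big(\langle c_u,c_u\rangle+2\sum_{v\to u}\langle c_u,c_v\rangle\Big)\mathsf h_u .
\end{aligned}
\end{equation}
The first sum runs over pairs of distinct nonadjacent vertices of $\Gamma/\varphi$.

\begin{lem}\label{lem:surfaces}
For each of the classes $\nu_u\nu_v$, $\mathsf e_u$, $\mathsf h_u$ in \eqref{eq:expand}, there is a surface in some $Z_J$ on which this class has degree one and all the others have degree zero.
\end{lem}

\begin{proof}
For $\nu_u\nu_v$, take $Z_{\{u,v\}}=\PP^1\times\PP^1$.

For $\mathsf e_u$, let $J$ consist of $u$ and all $v$ with $u\to v$. It has diameter at most two, so it is sparse by \eqref{eq:dist}. Let $a=\ty(u)$, and consider the surface of pairs $(L,L^+)$ with
\[
\Lambda_a\subset L^+\subset\Lambda_{a+2},\qquad \Lambda_{a-1}\subset L\subset L^+,
\]
where all inclusions have colength one. Put $L$ at $u$ and $L^+$ at the other vertices of $J$. The lattice $L$ sweeps out a plane, with $L/\Lambda_{a-1}=\mathcal O(-1)$. So $\nu_u^2=1$ and $P_2(L)=-1$, which gives $\mathsf e_u=1$ and $\mathsf h_u=0$. The lattice $L^+$ moves in a line, so all the remaining classes vanish.

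For $\mathsf h_u$, use the vertices $v$ with $v\to u$. Take the pairs $(L,L^-)$ with $\Lambda_{a-2}\subset L^-\subset\Lambda_a$ and $L^-\subset L\subset\Lambda_{a+1}$. Now $\Lambda_{a+1}/L=\mathcal O(1)$, so $\mathsf h_u=1$ and $\mathsf e_u=0$.
\end{proof}

Thus the classes in \eqref{eq:expand} form a basis of $R^2(Y)$, and a nef class has nonnegative coefficients in this basis. This proves necessity in Theorem \ref{thm:main}(2).

\subsection{Classes at one place}

Suppose $\delta-\delta_i\ge2d$, and let $\ell(w)=d$. Form $\widetilde X_w$, taking for $C_0$ the standard chain of $\Gamma_i$. Put
\[
\theta(u)=\max\big(0,\ d-\dist(u,\Gamma_i)\big).
\]
For a point $(C_0,\dots,C_d)$ of $\widetilde X_w$, let $L_u$ be the member of $C_{\theta(u)}$ in the position that $\Lambda_{\ty(u)}$ occupies in $C_0$.

Along an arrow, $\theta$ changes by at most one, and two consecutive chains differ in only one position. So the two lattices on any arrow belong to a common chain, and $(L_u)$ is a configuration. It is standard outside $J=\{\theta>0\}$, and this set is sparse by \eqref{eq:dist}.

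The chain on $\Gamma_i$ is $C_d$. By \eqref{eq:dual}, the degree of $p^{id}\Theta_i(f)$ on $\widetilde X_w$ is the coefficient of $\Sch_w$ in $f$. This proves necessity in Theorem \ref{thm:schubert}(2).

\section{Proof of the nefness criterion: The sufficiency part}

\subsection{Step 1: Approximation by lattices in a constant space}

\begin{prop}\label{prop:approx}
Let $S$ be a variety of dimension $d\ge1$, and let $\mathcal V$ on $S$ have rank $n$ and a $\varphi$-structure. Let $(L_u)_{u\in U}$ be a finite family of lattices. Let $Z\subseteq\Gr_n^U$ be the closed locus of tuples that satisfy every inclusion $p^aL_u\subseteq L_v$ holding on $S$, with the same colength. Then there are effective $d$-dimensional $\mathbb Q$-cycles $\zeta_r$ on $Z$ such that
\[
\lim_{r\to\infty}\int_{\zeta_r}f=\int_Sf
\]
for every polynomial $f$ of degree $d$ in the classes $P_e(L_u)$.
\end{prop}

\begin{proof}
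\emph{Choice of generators.} Fix a lattice $\mathcal E$. After a modification of $S$, the bundle $\mathcal E/p$ has a full flag. Choose a line bundle $A$ such that all graded pieces of $(\mathcal E/p)\otimes A$ are ample. Let $[A]$ be the invertible $W(\mathcal O)$-module obtained from Teichm\"uller lifts of the transition functions of $A$. Put $\mathcal E_A=\mathcal E\otimes[A]$.

On $S^\perf$ an ample line bundle is globally generated and has no $H^1$, by Serre's theorems applied to its $p$-power tensor powers. The same then holds for $\mathcal E_A/p$. Its sections therefore lift successively modulo all powers of $p$. So $\mathcal E_A$ is generated by finitely many sections $g_1,\dots,g_{n'}$.

Order them so that $g=(g_1,\dots,g_n):W(\mathcal O)^n\to\mathcal E_A$ is an isomorphism at the generic point. Let $D$ be the divisor of $\det g$ modulo $p$. It is an ample effective $\mathbb Q$-Cartier divisor. All these choices are independent of $r$.

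\emph{Applying Frobenius.} Choose $c$ with $p^c\varphi\mathcal E\subseteq\mathcal E$ and $p^cL_u\subseteq\mathcal E$ for all $u$. Put
\[
L_{u,r}=p^{c(r+1)}\varphi^rL_u\otimes[A]\ \subseteq\ \mathcal E_A .
\]
The sum $\ell_r$ of the colengths of these sublattices is $O(r)$. Before twisting by $[A]$, the power sums of the quotient are $q^{re}P_e(L_u)-P_e(\mathcal E)$, by \eqref{eq:P}. Twisting adds $c_1(A)$ to each root. Hence
\begin{equation}\label{eq:growth}
p_e(\mathcal E_A/L_{u,r})=q^{re}P_e(L_u)+O(rq^{r(e-1)}),
\end{equation}
where the error term lies in a fixed finite-dimensional space of classes.

\emph{A degeneration.} For $t\in\mathbb A^1$, consider the map
\[
(g_1,\dots,g_n,[t]g_{n+1},\dots,[t]g_{n'}):W(\mathcal O)^{n'}\longrightarrow\mathcal E_A .
\]
It is surjective outside $\{0\}\times D$. On that open set, the preimages of the $L_{u,r}$ define a morphism to $\Gr_{n'}^U$. Take the closure of its graph over $\PP^1\times S$. The fiber at $t=1$ is $S$. The fiber at $t=0$ is $S'+S''$, where $S'\to S$ is birational and $S''$ is effective.

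At $t=1$ the classes $P_e$ pull back to the left side of \eqref{eq:growth}. Thus
\begin{equation}\label{eq:split}
\int_{S'}f+\int_{S''}f=q^{rd}\Big(\int_Sf+o(1)\Big).
\end{equation}
At the generic point of $S'$, the lattices are $g^{-1}L_{u,r}\oplus W^{n'-n}$. So $S'$ maps into $Z\subseteq\Gr_n^U\subseteq\Gr_{n'}^U$. Let $\zeta_r$ be $q^{-rd}$ times its pushforward. It remains to show that $\int_{S''}f=o(q^{rd})$.

\emph{The error term.} Let $H=\sum_u\nu(L_u)$ on $\Gr_{n'}^U$. Up to shifts, there are finitely many products of Schubert varieties of total dimension $d$, and $H^d$ is positive on each. By Lemma \ref{lem:borel} there is a constant $C$, independent of $r$, with
\begin{equation}\label{eq:bound}
\Big|\int_{S''}f\Big|\le C\int_{S''}H^d=C\,(H_1^d-H_0^d).
\end{equation}
Here $H_1$ and $H_0$ are the pullbacks of $H$ to $S$ and to $S'$. Both are nef.

Choose a generic composition series of $\mathcal E_A/L_{u,r}$. Extend both this series and its preimage under $g$ over a common modification. Let $\mathcal N$ and $\mathcal N'$ be corresponding quotients in the two series. Inclusions of lattices extend from the generic point, so $g$ and its adjugate induce maps
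\[
\mathcal N'\longrightarrow\mathcal N\longrightarrow\mathcal N'\otimes\det(\mathcal E_A/p).
\]
Their composite is $\det g$ modulo $p$. Hence $c_1(\mathcal N)-c_1(\mathcal N')$ is the class of a divisor between $0$ and $D$. Summing over all quotients, we find that $H_1-H_0$ and $\ell_rD-(H_1-H_0)$ are effective. Since $H_0$, $H_1$ and $D$ are nef,
\[
H_1^d-H_0^d=\sum_{a=0}^{d-1}(H_1-H_0)H_1^aH_0^{d-1-a}
\le\ell_r\sum_{a=0}^{d-1}DH_1^aH_0^{d-1-a}\le d\,\ell_r\,DH_1^{d-1}.
\]
By \eqref{eq:growth}, the right side is $O(rq^{r(d-1)})$. Together with \eqref{eq:split} and \eqref{eq:bound}, this proves the proposition.
\end{proof}

\begin{coro}\label{cor:nu}
Let $L$ be a lattice in a space with $\varphi$-structure over a variety.
\begin{enumerate}
\item The class $\nu(L)$ is nef.
\item Let $L'\ne L''$ be two lattices that are both contained in $L$, or both contain $L$, with colength one. Then $\nu(L')+\nu(L'')-\nu(L)$ is pseudo-effective.
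\end{enumerate}
\end{coro}

\begin{proof}
For (1), apply the proposition to curves and use that $\nu$ is ample on $\Gr_n$. For (2), let $L^*$ extend the generic intersection of $L'$ and $L''$ in the first case, and their generic sum in the second. The map $L'/L^*\to L/L''$, respectively $L'/L\to L^*/L''$, is nonzero. In both cases its divisor has class $\nu(L')+\nu(L'')-\nu(L)-\nu(L^*)$. Now use (1) for $L^*$.
\end{proof}

\subsection{Step 2: Schubert classes and the explicit cones}

\begin{proof}[Proof of Theorem \ref{thm:schubert}]
Let $S\subseteq Y$ have dimension $\sum\ell(w_i)$. Apply Proposition \ref{prop:approx} to the lattices on $\Gamma_1,\dots,\Gamma_N$, and map the cycles $\zeta_r$ to $\Fl^N$. By Lemma \ref{lem:borel} for $I^N$ and by \eqref{eq:dual}, the class $\Sch_{w_1}\boxtimes\dots\boxtimes\Sch_{w_N}$ is nonnegative on these cycles. In the limit we obtain a positive multiple of $\int_S\prod_i\Theta_i(\Sch_{w_i})$. This proves (1), and with it the sufficiency in (2).
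\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(1)} and \textup{(2)}]
The classes $\nu_u$ and their products are nef by Corollary \ref{cor:nu}. For $n\ge3$, the Schubert surfaces in $\Gr_n$ are the two planes in the proof of Lemma \ref{lem:surfaces}. The classes $\mathsf e_u$ and $\mathsf h_u$ are nonnegative on both planes. So they are nef on $Y$, by Proposition \ref{prop:approx} with $U=\{u\}$ and Lemma \ref{lem:borel}.

Together with Section \ref{sec:deg2}, this shows that the nef cone is spanned by the basis $(\nu_u)$ in degree one, and by the basis in \eqref{eq:expand} in degree two. Its interior is given by the strict inequalities.
\end{proof}

\subsection{Step 3: Restoring periodicity}

We now prove sufficiency in Theorem \ref{thm:main}(3). Renumber the places so that $\delta_0\ge2d$, and put $m=m_0$. Assume that $\iota_J^*\alpha$ is nonnegative on every $I$-stable $d$-dimensional subvariety of every $Z_J$.

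Let $U=\Gamma_0\cup\dots\cup\Gamma_N$. The two end cycles represent the same place. They are attached to the rest of $U$ at $(0,0)$ and at $(N,m)$. The set $U$ is attached to the rest of $\Gamma$ at $(0,m)$ and at $(N,0)$.

Let $Z$ be the space of configurations on $U$ in $\mathcal V_0$. After a shift, we may assume that each lattice lies in the same component of $\Gr_n$ as the corresponding standard lattice. Write $\Sch_v^{(0)}$ and $\Sch_v^{(N)}$ for the values of $\Sch_v$ on the two end chains.

\medskip\noindent\textbf{A lift of $\alpha$.}
Write $\alpha=\sum_v\Sch_v^{(0)}\rho_v$, where $\ell(v)\le d$ and $\rho_v$ is a form in the Chern roots of the chains on $\Gamma_1,\dots,\Gamma_{N-1}$. Put $K=\{1-d,\dots,d-1\}\subset\ZZ/n$. Since $\delta_0\ge2d$, the sets $K$ and $m+K$ are separated.

Call an interval of $\ZZ/n$ \emph{near} if it lies in $K$, and \emph{far} otherwise. An interval that contains $0$ and has at most $d$ elements is near. Factor $v=v'v''$, where $v'$ collects the near components of $\supp v$ and $v''$ collects the far ones. Define
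\[
\tilde\alpha=\sum_vq^{-\ell(v'')}\,\Sch^{(0)}_{v'}\,\Sch^{(N)}_{v''}\,\rho_v .
\]
On a periodic configuration, $\tilde\alpha=\alpha$ by \eqref{eq:P} and Lemma \ref{lem:product}. By Proposition \ref{prop:approx} and Lemma \ref{lem:borel}, it is therefore enough to show that $\int_V\tilde\alpha\ge0$ for each $I$-stable subvariety $V\subseteq Z$ of dimension $d$.

\medskip\noindent\textbf{Reduction to products.}
The end chains of $V$ sweep out Schubert varieties $X_a$ and $X_b$ with $\ell(a),\ell(b)\le d$. Write $a=a_1a_2$, where $\supp a_1$ is the component of $\supp a$ containing $0$, and $\supp a_2$ is the rest. If $0\notin\supp a$, take $a_1=1$. Write $b=b_1b_2$ in the same way, using $m$ in place of $0$.

Let $V_1$ be the image of $V$ under the map that resets to standard the lattices on $\supp a_2\subset\Gamma_0$ and on $\supp b_2\subset\Gamma_N$. All neighbors of these two sets in $U$ carry standard lattices. So
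\[
V\subseteq V_1\times X_{a_2}\times X_{b_2}\subseteq Z.
\]
Apply Lemma \ref{lem:borel} to this product and the group $I^3$. The last two factors have finitely many orbits, so $V$ is replaced by a sum of products of $I$-stable varieties. If the first factor of such a product moves fewer vertices of the end cycles than $V_1$ does, we repeat the procedure for that product. The number of moving vertices drops at each repetition. We may therefore assume
\[
V=V_1\times X_{a_2}\times X_{b_2}.
\]
Since $V_1$ maps onto $X_{a_1}$, this gives $\ell(a_1)+\ell(b_2)\le d$.

The classes $\rho_v$ come from $V_1$. By Lemma \ref{lem:product}, the term $v$ contributes to $\int_V\tilde\alpha$ only if
\begin{equation}\label{eq:contribute}
v'=v_1a_2,\quad v''=v_2b_2,\qquad\text{with }\supp v_1\subseteq\supp a_1,\quad\supp v_2\subseteq\supp b_1 .
\end{equation}
If there is no such $v$, the integral is zero. Suppose there is one. Then the components of $\supp a_2$ are near, those of $\supp b_2$ are far, and these two supports are separated.

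\medskip\noindent\textbf{The variety $V$ is a test variety.}
We have $\supp a\subseteq K$ and $\supp b_1\subseteq m+K$, so these two sets are separated. Suppose a component of $\supp b_2$ met $\supp a_1$ or were adjacent to it. Their union would be an interval containing $0$ with at most $\ell(a_1)+\ell(b_2)\le d$ elements. It would be near, which is a contradiction.

Hence $\supp a$ and $\supp b$ are separated. Also $m\notin\supp a$ and $0\notin\supp b$. So the lattices at $(0,m)$ and $(N,0)$ are standard, and we can extend $V$ by standard lattices outside $U$.

Let $J$ be the set of vertices at which $V$ is not always standard. Every arrow at a vertex of $J$ lies in $U$. So $J$ and a translate $\varphi^rJ$ with $r>0$ can meet or be adjacent only for $r=1$, and only inside $\Gamma_N$. Their intersections with $\Gamma_N$ are $\supp b$ and $\supp a$, which are separated. Thus $J$ is sparse and $V\subseteq Z_J$.

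Under $\iota_J$, the chain on $\Gamma_0$ combines the point of $X_a$ with $\varphi^{-1}$ of the point of $X_b$. Suppose $v=w'w''$ with $\supp w'\subseteq\supp a$ and $\supp w''\subseteq\supp b$. Then Lemma \ref{lem:product} gives, numerically on $V$,
\[
\iota_J^*\Sch^{(0)}_v=q^{-\ell(w'')}\,\Sch^{(0)}_{w'}\Sch^{(N)}_{w''}.
\]
For all other $v$ the pullback is numerically zero.

As before, such a term contributes to the integral only if $w'=v_1a_2$ and $w''=v_2b_2$, with $v_1,v_2$ supported as in \eqref{eq:contribute}. In that case the components of $\supp w'$ are near and those of $\supp w''$ are far. So $w'=v'$ and $w''=v''$. Therefore
\[
\int_V\tilde\alpha=\int_V\iota_J^*\alpha\ge0 .
\]
This completes the proof of Theorem \ref{thm:main}. \hfill$\square$

\section{Limits of the criterion}

\subsection{One noncompact place}

\begin{proof}[Proof of Theorem \ref{thm:limits}\textup{(1)}]
Renumber so that $\delta_0=\delta$. Then $M_{-1}$ equals $\varphi^{-1}M_0$ up to a power of $p$. One of $\omega_0$ and $\mathcal H_0/\omega_0$ has rank $\delta$. By \eqref{eq:M} it has the form $L/\psi L$, where $\psi=p^a\varphi^{\pm1}$. Let $\epsilon$ be its top Chern class.

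At the generic point of a subvariety of the basic locus, $\psi$ is isoclinic of positive slope. It is therefore nilpotent on $L/pL$. After a modification there is a chain $L=L_0\supset\dots\supset L_n=pL$, with steps of colength one, such that $\psi L_j\subseteq L_{j+1}$.

Let $\epsilon_j$ be the product of the roots of $L_j/\psi L_j$. Passing from $j$ to $j+1$ replaces the root of $L_j/L_{j+1}$ by that of $\psi L_j/\psi L_{j+1}$, and keeps the other roots. So $\epsilon_{j+1}=q^{\pm1}\epsilon_j$, with the same sign for all $j$. Since $\epsilon_n=\epsilon_0=\epsilon$, the class $\epsilon$ is numerically zero on the basic locus.

The ring $R^*(Y)$ is a quotient of the cohomology ring of the product of $N$ flag varieties of $GL_n$. It contains an ample class, so it is nonzero in the top degree $\dim Y=N\binom n2$. By Poincar\'e duality the two rings are equal. Hence $\epsilon\ne0$, and $\epsilon\beta\ne0$ for some $\beta\in R^{d-\delta}(Y)$. One of the classes $\pm\epsilon\beta$ is not nef.
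\end{proof}

\subsection{Many noncompact places}

\begin{proof}[Proof of Theorem \ref{thm:limits}\textup{(2)}]
Take $n=3$. Let there be $\delta$ places with $\delta_i\ne0$, and let their values of $m_i$ be $2,1,2,\dots,1,2$ in order. Up to powers of $p$, the lattice $M_i$ changes only at these places. Call its successive values $L_j$, so that $L_{j+\delta}=\varphi L_j$. Writing an arrow for an inclusion of colength one, we have
\[
L_{-1}\to L_0\to L_1\leftarrow L_2\to L_3\leftarrow\cdots\leftarrow L_{\delta-1}\to L_\delta .
\]
Put $\nu_j=\nu(L_j)$ and
\[
\alpha=8\sum_{j=1}^{\delta-2}(\nu_{j-1}+\nu_{j+1})^3-(\nu_0+\nu_1)^3 .
\]

Let $V$ be a threefold in the basic locus. Suppose first that $L_{j-1}\ne L_{j+1}$ on $V$ for some $1\le j\le\delta-2$, and take the least such $j$. Then $\nu_0+\nu_1=\nu_{j-1}+\nu_j$. By Corollary \ref{cor:nu}, the nef class $2(\nu_{j-1}+\nu_{j+1})$ exceeds the nef class $\nu_0+\nu_1$ by a pseudo-effective class. Comparing their cubes gives $\int_V\alpha\ge0$.

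Otherwise $L_0=L_{\delta-1}\to\varphi L_0$. So some $\psi=p^a\varphi^{-1}$ maps $L_0$ into itself with colength one. It is nilpotent modulo $p$, so $\psi^3L_0=pL_0$, and $\nu_0=0$ by \eqref{eq:P}. Then $-\nu_1$ is a Chern root of a bundle of rank three with trivial Chern classes. So $\nu_1^3=0$, and again $\int_V\alpha\ge0$.

Now consider the locus in $X$ defined by
\[
L_{j-1}=L_{j+1}\quad(1\le j\le\delta-2),\qquad L_{-1}\subset L_0\subset L_1\subset p^{-1}L_{-1}.
\]
Each equality is the vanishing of a section of a bundle of rank two. The last inclusion is the vanishing of a section of a line bundle. The locus contains the standard configuration, and $\dim X=2\delta$. So it contains a threefold $T$.

On $T$ put $a=\nu_0-\nu_{-1}$ and $b=\nu_1-\nu_{-1}$. The Chern roots of the displayed chain are $-a$, $a-b$ and $b$, and their symmetric functions vanish. So $a^3=b^3=0$ and $a^2b=ab^2$. Call this last number $\kappa$. Since $L_0=L_{\delta-1}=\varphi L_{-1}$, we have $\nu_{-1}=\varepsilon a$ with $\varepsilon=1/(q-1)$. Hence
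\[
\nu_0^3=0,\qquad\nu_1^3=3\varepsilon(1+\varepsilon)\kappa,\qquad(\nu_0+\nu_1)^3=6(1+\varepsilon)(1+2\varepsilon)\kappa .
\]
The Hodge class $\sum_ic_1(\omega_i)=(1-p^{-1})\sum_{i=1}^Np^{-i}\nu(M_i)$ is ample on $X$. It restricts to a nonnegative combination of $\nu_0$ and $\nu_1$ on $T$, so $\kappa>0$. Finally $\varepsilon(1+\varepsilon)\le1/(q-2)$ and $q\ge2^\delta$. For $\delta\ge9$ this gives
\[
\int_T\alpha\le\Big(\frac{192\,\delta}{2^\delta-2}-6\Big)\kappa<0 .
\]
So $\alpha$ is negative on any threefold of $Y$ that maps onto $T$.
\end{proof}

\subsection{No finite set of test varieties}

We prove Theorem \ref{thm:limits}(3) by exhibiting the cone of curves of an abelian surface as a linear image of a face of the cone of effective $d$-cycles.

Let $C\subset\PP^2$ be an elliptic curve over $\mathbb F_p$, and let
\[
S_0=\{z_1+z_2+z_3=0\}\subset C^3\subset(\PP^2)^3 .
\]
Curves on $S_0$ have nonnegative self-intersection. By the Hodge index theorem, their tridegrees satisfy $(t_1+t_2+t_3)^2\ge2(t_1^2+t_2^2+t_3^2)$. The elliptic curves in $S_0$ give the infinitely many rays through $(a^2,a'^2,(a+a')^2)$ on the boundary of this round cone. So the cone of tridegrees is not finitely generated.

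The next lemma combines Reineke's construction \cite{Reineke} with von Staudt's classical one.

\begin{lem}\label{lem:staudt}
There are integers $b\ge3$ and $r$, a set $\Phi\subset\{4,\dots,r\}$ of size $b+1$, and a collection $\mathcal D$ of subsets of $\{1,\dots,r\}$ of size at most $b$, with the following property. Consider the tuples $(z_j)\in(\PP^{b-1})^r$ such that $(z_j)_{j\in\Phi}$ is the standard projective frame and $(z_j)_{j\in\Sigma}$ is linearly dependent for each $\Sigma\in\mathcal D$. Then $(z_1,z_2,z_3)$ maps these tuples bijectively onto a linearly embedded copy of $S_0$.
\end{lem}

\begin{proof}
Repeat the three factors $\PP^2$ often enough. Then $S_0$ is cut out by multilinear equations in a product $\PP(U_1)\times\dots\times\PP(U_c)$. These equations define a subspace $U'$ of $U_0=U_1\otimes\dots\otimes U_c$. Put $k^b=U_0\oplus\dots\oplus U_c$.

A point of $S_0$ is the same as a family of lines $z_0\subseteq U'$ and $z_i\subseteq U_i$ with $f(z_0)\subseteq z_i$ for all coordinate contractions $f:U_0\to U_i$. Each of these conditions says that one or two of the points, together with a basis of an $\mathbb F_p$-rational subspace, are dependent. For the last condition, this subspace is the graph of $f$.

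Every $\mathbb F_p$-point can be constructed from the frame by repeatedly taking the unique common point of two subspaces spanned by earlier points. Add all the points needed in these constructions, with two dependence conditions for each, and give them and $z_0$ new indices.
\end{proof}

Let $Q$ be the tautological quotient bundle of rank $b$ on $\PP^b$, and put $h=c_1(Q)$. Let $\mathcal Z\to\PP^b$ parametrize $r$-tuples of lines in $Q$. Let $\xi$ be the sum of the first Chern classes of the duals of these lines. For $d\ge b$ put
\[
\eta=h^{b-1}\big(\xi+\tfrac rbh\big)^{d-b+1}.
\]
The use of Chow forms in the next lemma is in the spirit of Cornalba and Harris \cite{CH}.

\begin{lem}\label{lem:chow}
Let $V\subseteq\mathcal Z$ be a subvariety of dimension $d$ that maps onto $\PP^b$. Then $\int_V\eta\ge0$, with equality if and only if $V$ is stable under $SL_{b+1}$.
\end{lem}

\begin{proof}
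Embed $\mathcal Z$ in the bundle of lines of $\mathcal W=Q^{\otimes r}$. Put $e=d-b$, $\kappa=\int_Vh^b\xi^e$ and $c=\int_Vh^{b-1}\xi^{e+1}$. Consider the variety parametrizing a point of $V$ and $e+1$ hyperplanes of $\mathcal W$ through it. Its pushforward to the space of $(e+1)$-tuples of hyperplanes is the Chow divisor of $V$. This divisor has class $\kappa\sum\xi'_a+ch$, where the $\xi'_a$ are the relative hyperplane classes. So it is defined by a nonzero section of
\[
(\operatorname{Sym}^\kappa\mathcal W)^{\otimes(e+1)}\otimes(\det Q)^c .
\]
This bundle comes from a representation of $GL_b$ that is homogeneous of degree $(e+1)\kappa r+bc=b\int_V\eta$.

Take a composition factor, of highest weight $\lambda$. The sections of its bundle embed into those of the line bundle of weight $(\lambda_1,\dots,\lambda_b,0)$ on the full flag variety. So nonzero sections exist only if $\lambda_b\ge0$. Hence the degree is nonnegative.

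If the degree is zero, only the factors with $\lambda=0$ have sections, and these sections are constant. Then $SL_{b+1}$ acts unipotently, hence trivially, on the space of sections. So the Chow divisor is stable, and therefore so is $V$.

Conversely, if $V$ is stable, then the section is invariant. Its value at a point is a nonzero vector fixed by $GL_b$, so the degree is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limits}\textup{(3)}]
Put $d=b^2+b$, $n=4d$ and $N=r+1$. Take $m_0=2d$ and $m_1=\dots=m_r=n$. The cycles $\Gamma_1,\dots,\Gamma_r$ all pass through the vertex $o=(0,0)$.

Define $\eta\in R^d(Y)$ by the formula above, with $h=\nu_o$ and $\xi=\sum_{j=1}^r(\nu_{(j,1)}-\nu_o)$. For $\Sigma\in\mathcal D$ and $i=1,2,3$, define nef classes of degree $d$ by
\[
\eta_\Sigma=\nu_o^b\prod_{j\in\Sigma}\nu_{(j,1)}^{b-1}\cdot\Big(\sum_{j=1}^r\nu_{(j,1)}\Big)^{b^2-|\Sigma|(b-1)},\qquad
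\tau_i=\nu_o^b\prod_{j\in\Phi}\nu_{(j,1)}^{b-1}\cdot\nu_{(i,1)} .
\]

Suppose that finitely many subvarieties detect nefness. By duality, they span the cone of all effective $d$-cycles in $R^d(Y)^\vee$. Every face of this cone is then finitely generated, and is spanned by the subvarieties lying in it.

\emph{The first face.} Consider the subvarieties $V$ on which $\nu_{(j,-1)}$ and $\nu_{(j,b)}$ are numerically trivial for $1\le j\le r$. They span a face, cut out by the sum of these nef divisors times a power of an ample class.

Let $V$ lie in this face. If $\nu_o$ is numerically trivial on $V$, then $\eta$ and the $\tau_i$ vanish on $V$. Otherwise Corollary \ref{cor:nu}(2) shows that all the $L_{(j,-1)}$ equal one lattice $L^-$.

By Corollary \ref{cor:nu}(1) and \eqref{eq:P}, every line bundle quotient of $p^{-1}L^-/L^-$ over a curve has nonnegative degree. This bundle has $c_1=0$, so it is numerically flat. A numerically flat bundle on a projective variety over $\overline{\mathbb F}_p$ becomes trivial on a finite cover \cite{DW}. We pass to such a cover.

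The subbundles $L_{(j,b)}/L^-$ have rank $b+1$ and numerically trivial determinant, so they are constant. Each contains the line $L_o/L^-$. This line defines a map $V\to\PP(L_{(1,b)}/L^-)=\PP^b$, under which $h$ pulls back to $\nu_o$.

If this map is not surjective, then $\nu_o^b=0$. In that case the $\tau_i$ vanish, and $\eta$ equals the nef class $\nu_o^{b-1}(\sum_j\nu_{(j,1)})^{d-b+1}$.

If it is surjective, then all the $L_{(j,b)}$ coincide. The lines $L_{(j,1)}/L_o$ then define a map $V\to\mathcal Z$ that is compatible with $h$ and $\xi$. By Lemma \ref{lem:chow}, $\int_V\eta\ge0$. Thus $\eta$ is nonnegative on the whole first face.

\emph{The second face.} Inside the first face, impose $\eta=0$ and $\eta_\Sigma=0$ for all $\Sigma\in\mathcal D$. We claim that $(\tau_1,\tau_2,\tau_3)$ maps this face onto the cone of tridegrees of $S_0$. Since that cone is not finitely generated, the claim gives a contradiction.

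Let $V$ lie in the second face, with some $\int_V\tau_i\ne0$. Then $V\to\mathcal Z$ is generically finite, and its image is $SL_{b+1}$-stable by Lemma \ref{lem:chow}. A fiber of this image over $\PP^b$ is therefore $GL_b$-stable. Since $\eta_\Sigma$ vanishes, the fiber does not dominate $(\PP^{b-1})^\Sigma$. The independent tuples form a dense orbit, so the points indexed by $\Sigma$ are dependent on the whole fiber. The numbers $\int_V\tau_i$ are the degrees of the curve obtained by fixing a general point of $\PP^b$ and a general frame. By Lemma \ref{lem:staudt}, they lie in the cone of tridegrees of $S_0$.

Conversely, take a curve in $S_0$ and place it in one fiber of $\mathcal Z$ by Lemma \ref{lem:staudt}. The closure $V'$ of its $SL_{b+1}$-translates has dimension $b+(b^2-1)+1=d$. Consider the configurations with $\Lambda_{-1}\subset L_o\subset\Lambda_b$ such that, on each cycle through $o$, the next $b-1$ lattices form a flag between $L_o$ and $\Lambda_b$. Let all other lattices be standard. These configurations form a subvariety of some $Z_J$, where $J$ is sparse because $\delta\ge2b$. This subvariety maps onto $\mathcal Z$.

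Choose in it a $d$-dimensional subvariety that maps onto $V'$. Its image in $Y$ lies in the second face, by Lemma \ref{lem:chow} and the dependence conditions. The values of the $\tau_i$ on it are a positive multiple of the tridegree of the curve. This proves the claim and the theorem.
\end{proof}

\end{document}
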